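\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\wpa}{\widetilde{\partial}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[The Grassmannian Bialgebra and the Cascade Semigroup]
{Fully Matricial Functions: \\
the Grassmannian Bialgebra and \\
the Cascade Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Voiculescu's theorem that the fully matricial
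analytic functions on the Grassmannian of a Banach algebra form an
infinitesimal bialgebra with a coderivation and an involution. The matrix
coefficients of such a function define a scalar function on a semigroup,
and the difference quotient is the pullback along the semigroup product.
A short proof of the series expansion at the origin is also included.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

For analytic functions of one variable, the difference quotient is both a
derivation and a coassociative comultiplication. Voiculescu \cite{V04}
found the counterpart of this structure for functions of matrices of all
sizes over a Banach algebra $B$. In \cite{V10} he carried it over to a
Grassmannian, which plays the part of the Riemann sphere. Our aim is a
short proof of the central result of \cite{V10}, which is the following.
The notation is explained in sections \ref{sec2} and \ref{sec6}.

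\bigskip
\noindent
{\bf Fact} (\cite{V10}). Let $B$ be a unital complex Banach algebra and let
$\Om$ be an open fully matricial $B$-set of the Grassmannian.

a) The product $\mu$ and the difference quotient $\wpa$ define maps
\begin{gather*}
\mu:\cA(\Om;\Om)\to\cA(\Om),\qquad \wpa:\cA(\Om)\to\cA(\Om;\Om),\\
\wpa\otimes\id,\ \id\otimes\wpa:\cA(\Om;\Om)\to\cA(\Om;\Om;\Om).
\end{gather*}
The product is associative, and $\wpa$ is a coassociative derivation:
\begin{gather*}
(\wpa\otimes\id)\wpa=(\id\otimes\wpa)\wpa,\\
\wpa\mu=(\mu\otimes\id)(\id\otimes\wpa)+(\id\otimes\mu)(\wpa\otimes\id).
\end{gather*}

b) The operator $\La$ acts on $\cA(\Om)$, $\La-\id$ is a derivation, and
\[
\wpa\La=(\La\otimes\id+\id\otimes\La)\wpa .
\]

c) Suppose that $B$ has an involution and $\Om^*=\Om$. Then $f\mapsto f^*$
is an involution of the algebra $\cA(\Om)$, and
\[
\wpa f^*=\sigma_{1,2}(\wpa f)^*,\qquad \La f^*=(\La f)^*.
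\]

\bigskip
These are the axioms of a graded GDQ ring with involution (\cite{V00},
\cite{V04}), with functions of several variables in place of tensor
products.

The idea of the proof is to evaluate $f$ on triples $a=(u,\pi,v)$,
consisting of a row vector, a point of $\Om$ and a column vector, by
$f[a]=uf(\pi)v$. Such triples can be connected in cascade, like linear
systems. This makes them a semigroup, and
\[
(\wpa f)[a,b]=f[ab].
\]
Coassociativity is now the identity $(ab)c=a(bc)$. The operator $\La$ is a
coderivation because it generates automorphisms of the semigroup.
Compatibility with the involution holds because taking adjoints reverses a
cascade. The Leibniz rule says that a basis vector for $ab$ belongs either
to $a$ or to $b$.

The proof in \cite[sections 5, 8.2, 9.1--9.3]{V10} treats the properties
one at a time, by computations with $4\times4$ and $6\times6$ block
representatives. An algebraic approach to the affine calculus, based on
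intertwining and going back to Taylor \cite{T}, is due to
Kaliuzhnyi-Verbovetskyi and Vinnikov \cite{KVV}. The closest work to ours
is that of Ito \cite{I26}, who extends their first-order operator to
Grassmannians. There the triangular form, the direct sum rules, additivity
and the similarity rule are each checked with their own intertwiners. Here
one statement, Lemma~\ref{sec3.3}, does that work in any number of
variables and gives coassociativity at the same time.

Several ingredients are borrowed. Lemma~\ref{sec3.1} is the intertwining
criterion of \cite[Prop.~2.1]{KVV} and \cite[section 3]{I26}. Translations
of the Grassmannian occur in \cite[4.3]{I26}, and the rescaling in
Lemma~\ref{sec3.3} is that of \cite[5.2]{V10}. Linear relations and their
adjoints are classical \cite{A}, and so is the cascade product \cite{BGK}.
The same rank one coupling is used in \cite[6.2]{V10} to multiply entries
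of resolvents. Identifying matrix coefficients along intertwiners is
familiar from Tannaka duality \cite{JS}. Our contribution is to view
$\wpa$ as the comultiplication of a semigroup and to derive the whole Fact
from this. We take only definitions from \cite{V10} and prove everything
else.

Section~\ref{sec2} recalls the definitions and section~\ref{sec3}
constructs the semigroup. Parts a), b) and c) are proved in sections
\ref{sec4}, \ref{sec5} and \ref{sec6}. Section~\ref{sec7} is independent
of the rest and gives a short proof of the series expansion theorem of
\cite{V10}. The results of \cite{V10} on the duality transform and on
bounded functions in the disk are not considered here.

\section{Preliminaries}
\label{sec2}

\subsection{}
\label{sec2.1}
We write $\fM_{m,n}$ for the complex $m\times n$ matrices,
$\fM_n=\fM_{n,n}$, and $B^n$ for the right $B$-module of columns. A point
of $Gr_n(B)$ is a submodule
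\[
\pi=g(0\oplus B^n)\subset B^n\oplus B^n,\qquad g\in GL_2(\fM_n(B)).
\]
Two matrices represent the same point exactly when their second block
columns differ by an invertible right factor, so this agrees with
\cite[3.1]{V10}. Openness of sets and analyticity of functions are tested
by pulling back to the representatives $g$, as in \cite[3.7]{V10}.

We regard $\pi$ as a linear relation on $B^n$, a matrix being identified
with its graph. For $s\in GL(n;\bC)$, $X\in\fM_n$ and
$\lambda\in\bC\setminus\{0\}$ put
\begin{align*}
\pi\oplus\sigma&=\left\{\left(\tbinom{\xi}{\xi'},\tbinom{\eta}{\eta'}\right)
 \mid(\xi,\eta)\in\pi,\ (\xi',\eta')\in\sigma\right\},\\
s\cdot\pi&=\{(s\xi,s\eta)\mid(\xi,\eta)\in\pi\},\\
\pi+X&=\{(\xi,\eta+X\xi)\mid(\xi,\eta)\in\pi\},\\
\lambda\pi&=\{(\xi,\lambda\eta)\mid(\xi,\eta)\in\pi\}.
\end{align*}
On representatives these are the blockwise direct sum and the left
multiplications by $\sm{s&0\\0&s}$, $\sm{1&0\\X&1}$ and
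$\sm{1&0\\0&\lambda}$. Hence they are analytic in all arguments, and the
usual rules hold:
\begin{gather*}
(\pi+X)+Y=\pi+(X+Y),\\
(\pi+X)\oplus(\sigma+Y)=(\pi\oplus\sigma)+(X\oplus Y),\\
s\cdot(\pi+X)=s\cdot\pi+sXs^{-1},\qquad
\lambda(\pi+X)=\lambda\pi+\lambda X .
\end{gather*}
Also $\pi\mapsto\lambda\pi$ commutes with direct sums and with the action
of $s$. For $\pi\in Gr_m(B)$, $\sigma\in Gr_n(B)$ and $t\in\fM_{m,n}$ we
abbreviate
\[
\pi\oplus_t\sigma=(\pi\oplus\sigma)+\bpm0&t\\0&0\epm .
\]

\subsection{}
\label{sec2.2}
Fix an open fully matricial set $\Om=(\Om_n)_{n\ge1}$. All we use is that
the sets $\Om_n\subset Gr_n(B)$ are open, that
$\Om_m\oplus\Om_n\subset\Om_{m+n}$ and that $s\cdot\Om_n=\Om_n$. For a
Banach space $\cU$, a family of maps $f:\Om_n\to\fM_n\otimes\cU$ is
{\em fully matricial} if
\[
f(\pi\oplus\sigma)=f(\pi)\oplus f(\sigma),\qquad
f(s\cdot\pi)=sf(\pi)s^{-1}.
\]
The space $\cA^p=\cA(\Om;\dots;\Om)$ consists of the families of analytic
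maps
\[
h:\Om_{n_1}\times\dots\times\Om_{n_p}\to
\fM_{n_1}\otimes\dots\otimes\fM_{n_p}
\]
which are fully matricial in each variable, the other tensor factors
serving as $\cU$.

\subsection{}
\label{sec2.3}
For $h\in\cA^2$, let $(\mu h)(\pi)$ be the image of $h(\pi,\pi)$ under
$A\otimes C\mapsto AC$. This map commutes with simultaneous conjugation and
kills the mixed blocks $h(\pi,\sigma)$, $h(\sigma,\pi)$ of
$h(\pi\oplus\sigma,\pi\oplus\sigma)$. Thus $\mu h\in\cA^1$. In the same way
we get $\mu\otimes\id,\ \id\otimes\mu:\cA^3\to\cA^2$, and $\mu$ is
associative because matrix multiplication is. Of course
$\mu(f_1\otimes f_2)$ is the pointwise product $f_1f_2$.

For $f\in\cA^1$, the tensor $(\wpa f)(\pi,\sigma)=\sum_iA_i\otimes C_i$ is
defined by requiring, for all $t\in\fM_{m,n}$, that
\begin{equation}
\label{eq1}
\sum_iA_itC_i=\text{the upper right block of }\
\frac{d}{d\e}f(\pi\oplus_{\e t}\sigma)\Big|_{\e=0}.
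\end{equation}
This is the definition in \cite[5.4]{V10}. Indeed, if $\pi$ and $\sigma$
have second columns $(\beta,\delta)$ and $(\beta',\delta')$, then
$\pi\oplus_t\sigma$ has second column
$\left(\sm{\beta&0\\0&\beta'},\sm{\delta&t\beta'\\0&\delta'}\right)$.
Finally, as in \cite[8.2]{V10},
\[
(\La f)(\pi)=\frac{d}{d\tau}\,e^{\tau}f(e^{\tau}\pi)\Big|_{\tau=0}.
\]
Applied to the $j$-th variable and $j$-th tensor factor of $h\in\cA^p$,
these formulae define $\wpa_jh$ and $\La_jh$. For $p=2$ the operators
$\wpa_1,\wpa_2$ are the $\wpa\otimes\id$, $\id\otimes\wpa$ of
\cite[5.7]{V10}, and $\La_1,\La_2$ are $\La\otimes\id$, $\id\otimes\La$.

\section{Matrix coefficients and the cascade semigroup}
\label{sec3}

\subsection{Intertwiners}
\label{sec3.1}
Let $\pi\in Gr_m(B)$, $\sigma\in Gr_n(B)$ and $T\in\fM_{n,m}$. We write
$T:\pi\to\sigma$ if $(T\xi,T\eta)\in\sigma$ for all $(\xi,\eta)\in\pi$.
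Directly from the definitions,
\begin{equation}
\label{eq2}
T:\pi\to\sigma\ \text{ and }\ TX=YT\quad\Longrightarrow\quad
T:\pi+X\to\sigma+Y.
\end{equation}

\bigskip
\noindent
{\bf Lemma.} {\em A family $f:\Om_n\to\fM_n\otimes\cU$ is fully matricial
iff $Tf(\pi)=f(\sigma)T$ whenever $\pi,\sigma$ are in $\Om$ and
$T:\pi\to\sigma$.}

\bigskip
\noindent
{\bf {\em Proof.}} If $T:\pi\to\sigma$, then $s=\sm{I&0\\T&I}$ and its
inverse both map $\pi\oplus\sigma$ into itself, so $s$ fixes this point.
For fully matricial $f$ it follows that $s$ commutes with
$f(\pi)\oplus f(\sigma)$, that is, $Tf(\pi)=f(\sigma)T$. For the converse,
use $s:\pi\to s\cdot\pi$ and the inclusions of $\pi$ and $\sigma$ into
$\pi\oplus\sigma$.\qed

\subsection{Nodes}
\label{sec3.2}
A {\em node} of size $n$ is a triple $a=(u,\pi,v)$ with $u\in\fM_{1,n}$,
$\pi\in Gr_n(B)$ and $v\in\fM_{n,1}$. Let $\cS$ be the set of nodes, of all
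sizes, with $\pi$ in $\Om$. We call two nodes {\em linked} if, in some
order, they have the form
\[
(uT,\pi,v)\quad\text{and}\quad(u,\sigma,Tv),\qquad
\text{where }T:\pi\to\sigma .
\]
A function $\cS^p\to\bC$ is {\em invariant} if its value does not change
when one argument is replaced by a linked node of $\cS$. A family $h$ of
maps $\Om_{n_1}\times\dots\times\Om_{n_p}\to
\fM_{n_1}\otimes\dots\otimes\fM_{n_p}$ is determined by its coefficient
function
\[
h[a_1,\dots,a_p]=(u_1\otimes\dots\otimes u_p)\,h(\pi_1,\dots,\pi_p)\,
(v_1\otimes\dots\otimes v_p).
\]

\bigskip
\noindent
{\bf Lemma.} {\em The coefficient function of any $h\in\cA^p$ is invariant.
Conversely, let $\phi:\cS^p\to\bC$ be analytic and invariant, and suppose
that for each $j$ it is linear in one of the two vectors $u_j$, $v_j$. Then
$\phi$ is the coefficient function of an element of $\cA^p$.}

\bigskip
\noindent
{\bf {\em Proof.}} In each variable, invariance of a coefficient function
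reads $uTh(\pi)v=uh(\sigma)Tv$. By Lemma~\ref{sec3.1} this is equivalent to
$h$ being fully matricial in that variable.

It remains to see that $\phi$ is linear in both $u_j$ and $v_j$, for then
it is the coefficient function of an analytic family $h$. The nodes
$(\lambda u,\pi,v)$ and $(u,\pi,\lambda v)$ are linked by $T=\lambda I$, so
$\phi$ is homogeneous of degree one in each of $u_j$ and $v_j$. An entire
function which is homogeneous of degree one equals its differential at $0$,
and so is linear.\qed

\subsection{The product of nodes}
\label{sec3.3}
The {\em cascade} of $a=(u,\pi,v)$ and $b=(u',\pi',v')$ is the node
\[
ab=\left(\bpm u&0\epm,\ \pi\oplus_{vu'}\pi',\ \bpm0\\v'\epm\right).
\]
We keep this notation for $a$ and $b$ through section~\ref{sec6}.

\bigskip
\noindent
{\bf Lemma.} {\em $\cS$ is a semigroup. Multiplication by a node, on either
side, takes linked nodes to linked nodes.}

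\bigskip
\noindent
{\bf {\em Proof.}} Let $\pi,\pi'$ be in $\Om$. For small $\e\ne0$ the point
\[
(\e I\oplus I)\cdot(\pi\oplus_t\pi')=\pi\oplus_{\e t}\pi'
\]
lies in $\Om$, by openness. Hence so does $\pi\oplus_t\pi'$, and $\cS$ is
closed under the product. If $c=(u'',\pi'',v'')$, then $(ab)c$ and $a(bc)$
are both equal to
\[
\left(\bpm u&0&0\epm,\
(\pi\oplus\pi'\oplus\pi'')+\bpm0&vu'&0\\0&0&v'u''\\0&0&0\epm,\
\bpm0\\0\\v''\epm\right).
\]
Finally let $T:\pi\to\sigma$, $x=(uT,\pi,v)$ and $y=(u,\sigma,Tv)$. By
\eqref{eq2},
\begin{align*}
T\oplus I&:\ \pi\oplus_{vu'}\pi'\to\sigma\oplus_{Tvu'}\pi',\\
I\oplus T&:\ \pi'\oplus_{v'uT}\pi\to\pi'\oplus_{v'u}\sigma .
\end{align*}
The first intertwiner links $xb$ to $yb$ and the second links $bx$ to
$by$.\qed

\section{The derivation $\wpa$ as a semigroup comultiplication}
\label{sec4}

\subsection{Coassociativity}
\label{sec4.1}
We can now identify $\wpa$, in any number of variables.

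\bigskip
\noindent
{\bf Proposition.} {\em If $h\in\cA^p$ and $1\le j\le p$, then
$\wpa_jh\in\cA^{p+1}$ and
\[
(\wpa_jh)[\dots,a,b,\dots]=h[\dots,ab,\dots],
\]
where $ab$ stands in the $j$-th place.}

\bigskip
\noindent
{\bf {\em Proof.}} The right-hand side is an analytic function on
$\cS^{p+1}$, and it is invariant by Lemma~\ref{sec3.3}. It is linear in
$u$, in $v'$ and in the vectors of the nodes not displayed. By
Lemma~\ref{sec3.2} it is the coefficient function of an element of
$\cA^{p+1}$. In particular it is linear in $v$. Suppressing the other
variables, we therefore have
\[
\e\,h[ab]=\bpm u&0\epm h(\pi\oplus_{\e vu'}\pi')\bpm0\\v'\epm .
\]
Differentiating at $\e=0$ and using \eqref{eq1} with $t=vu'$ gives
\[
h[ab]=\sum_i(uA_iv)(u'C_iv')=(\wpa_jh)[a,b].
\]
\qed

\bigskip
\noindent
{\bf Corollary.} {\em $(\wpa\otimes\id)\wpa f=(\id\otimes\wpa)\wpa f$ for
all $f\in\cA^1$.}

\bigskip
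\noindent
{\bf {\em Proof.}} The two coefficient functions are $f[(ab)c]$ and
$f[a(bc)]$.\qed

\subsection{The Leibniz rule}
\label{sec4.2}
Let $e_i$ denote the standard basis columns, and put $a^i=(u,\pi,e_i)$,
$a_i=(e_i^*,\pi,v)$. Since $\sum_ie_ie_i^*=I$, we have
\[
(\mu h)[a]=\sum_ih[a^i,a_i],
\]
and likewise for $\mu\otimes\id$ and $\id\otimes\mu$.

\bigskip
\noindent
{\bf Proposition.} {\em On $\cA^2$ we have
$\wpa\mu=(\mu\otimes\id)\wpa_2+(\id\otimes\mu)\wpa_1$.}

\bigskip
\noindent
{\bf {\em Proof.}} Let $a,b\in\cS$ have sizes $m,n$, and let $i\le m$,
$j\le n$. By the definition of the cascade, $(ab)_i=a_ib$ and
$(ab)^{m+j}=ab^j$. By \eqref{eq2} we have intertwiners
\[
\bpm I\\0\epm:\pi\to\pi\oplus_{vu'}\pi',\qquad
\bpm0&I\epm:\pi\oplus_{vu'}\pi'\to\pi'.
\]
They link $(ab)^i$ to $a^i$ and $(ab)_{m+j}$ to $b_j$. Hence
\[
(\mu h)[ab]=\sum_{i\le m}h[a^i,a_ib]+\sum_{j\le n}h[ab^j,b_j].
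\]
By Proposition~\ref{sec4.1} this is the required identity, evaluated at
$[a,b]$.\qed

\bigskip
For $h=f_1\otimes f_2$ the proposition reads
\[
\wpa(f_1f_2)=(f_1\otimes1)\wpa f_2+(\wpa f_1)(1\otimes f_2).
\]
Part a) of the Fact is proved.

\section{Dilations and the coderivation $\La$}
\label{sec5}

\subsection{}
\label{sec5.1}
For $\tau\in\bR$ put
$\gamma_\tau a=(e^{\tau}u,e^{\tau}\pi,v)$. If $a\in\cS$, then
$\gamma_\tau a\in\cS$ for small $\tau$, and
$(\La f)[a]=\frac{d}{d\tau}f[\gamma_\tau a]\big|_{\tau=0}$. Since
$e^\tau(\pi\oplus_t\pi')=e^\tau\pi\oplus_{e^\tau t}e^\tau\pi'$, we have
\[
\gamma_\tau(ab)=(\gamma_\tau a)(\gamma_\tau b).
\]

\bigskip
\noindent
{\bf Proposition.} {\em Each $\La_j$ maps $\cA^p$ into itself, $\La-\id$ is
a derivation of $\cA^1$, and $\wpa\La=(\La_1+\La_2)\wpa$.}

\bigskip
\noindent
{\bf {\em Proof.}} The first assertion holds because $\lambda\pi$ is
analytic in $(\lambda,\pi)$ and dilation commutes with direct sums and
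similarities. The second is the product rule for
$(\La f-f)(\pi)=\frac{d}{d\tau}f(e^\tau\pi)\big|_{\tau=0}$. For the third,
differentiate
\[
f[\gamma_\tau(ab)]=(\wpa f)[\gamma_\tau a,\gamma_\tau b]
\]
at $\tau=0$. The left side gives $(\La f)[ab]=(\wpa\La f)[a,b]$, and the
right side gives $((\La_1+\La_2)\wpa f)[a,b]$.\qed

\bigskip
This proves part b).

\section{Adjoint relations and the involution}
\label{sec6}

In this section $B$ has an involution, understood as in \cite{V10} to be
continuous.

\subsection{The adjoint of a point}
\label{sec6.1}
Let $W=\sm{0&1\\-1&0}$. If $g$ represents $\pi$, then $\pi^*$ is defined in
\cite[9.1]{V10} as the point represented by $Wg^{*-1}W^{-1}$. This map of
representatives is antianalytic. It has order two, since $W$ is unitary and
$W^2=-1$.

\bigskip
\noindent
{\bf Lemma.} {\em The point $\pi^*$ is the adjoint relation
\[
\pi^*=\{(x,y)\mid\eta^*x=\xi^*y\text{ for all }(\xi,\eta)\in\pi\}.
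\]
In particular it depends only on $\pi$. Moreover $T:\pi\to\sigma$ implies
$T^*:\sigma^*\to\pi^*$, and
\[
(\pi\oplus\sigma)^*=\pi^*\oplus\sigma^*,\quad
(\pi+X)^*=\pi^*+X^*,\quad(\lambda\pi)^*=\bar\lambda\pi^*.
\]}

\noindent
{\bf {\em Proof.}} We have $z\in\pi^*$ iff $g^*W^{-1}z\in B^n\oplus0$. This
holds iff $w^*W^{-1}z=0$ for all $w\in g(0\oplus B^n)=\pi$. For $z=(x,y)$
and $w=(\xi,\eta)$ we have $w^*W^{-1}z=\eta^*x-\xi^*y$, which gives the
formula. The other assertions follow by substitution in it. For example,
$(\eta+X\xi)^*x=\xi^*y$ is the same as $\eta^*x=\xi^*(y-X^*x)$.\qed

\subsection{The adjoint of a function}
\label{sec6.2}
Assume $\Om^*=\Om$. For $h\in\cA^p$ put
\[
h^*(\pi_1,\dots,\pi_p)=h(\pi_1^*,\dots,\pi_p^*)^*.
\]
On $\cA^2$, let $\sigma_{1,2}$ exchange the two variables together with the
two tensor factors.

\bigskip
\noindent
{\bf Proposition.} {\em The map $h\mapsto h^*$ is a conjugate-linear
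involution of $\cA^p$. For $f\in\cA^1$ and $h\in\cA^2$ we have
\[
(\mu h)^*=\mu\sigma_{1,2}h^*,\qquad \La f^*=(\La f)^*,\qquad
\wpa f^*=\sigma_{1,2}(\wpa f)^*.
\]}

\noindent
{\bf {\em Proof.}} The family $h^*$ is analytic, being $h$ composed with two
antianalytic maps. Put $a^*=(v^*,\pi^*,u^*)$, so that
\[
h^*[a_1,\dots,a_p]=\overline{h[a_1^*,\dots,a_p^*]}.
\]
If $T$ links two nodes, then $T^*$ links their adjoints. Hence
$h^*\in\cA^p$ by Lemma~\ref{sec3.2}. Also $h^{**}=h$, since $\pi^{**}=\pi$.

The first identity comes from $(AC)^*=C^*A^*$ and the second from
$(e^\tau\pi)^*=e^\tau\pi^*$. For the third, Lemma~\ref{sec6.1} gives
\[
(ab)^*=\left(\bpm0&v'^*\epm,\
(\pi^*\oplus\pi'^*)+\bpm0&0\\u'^*v^*&0\epm,\ \bpm u^*\\0\epm\right).
\]
By \eqref{eq2}, the permutation of the two summands links this node to
$b^*a^*$. Therefore
\[
(\wpa f^*)[a,b]=\overline{f[(ab)^*]}=\overline{f[b^*a^*]}
=(\wpa f)^*[b,a].
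\]
\qed

\bigskip
The first identity includes $(f_1f_2)^*=f_2^*f_1^*$. This proves part c)
and completes the proof of the Fact.

\section{The series expansion at the origin}
\label{sec7}

\subsection{}
\label{sec7.1}
The theorem below is \cite[Thm.~13.9]{V10}, where it is derived from Weyl's
theorem on invariants. See \cite{KS} for a related approach. In \cite{KVV}
such expansions come from a Taylor formula for higher-order
difference-differential operators. We keep the evaluation on block
bidiagonal matrices used there \cite[Thm.~3.11]{KVV}, and replace the
higher-order calculus by the density of diagonalizable matrices.

Here $B$ and $\cX$ are arbitrary complex Banach spaces. We work with affine
sets $\Om_n\subset\fM_n(B)$ and the ordinary direct sums and similarities.
For a bounded $k$-linear map $\alpha:B^k\to\cX$ and
$\beta=(b_{ij})\in\fM_n(B)$ put
\[
\cZ_k(\alpha)(\beta)=\sum_{i_0,\dots,i_k}e_{i_0i_k}\otimes
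\alpha(b_{i_0i_1},\dots,b_{i_{k-1}i_k}).
\]

\bigskip
\noindent
{\bf Theorem.} {\em Let $f$ be an $\cX$-valued fully matricial analytic
function on an open fully matricial set containing $0$. For each $k\ge1$
there is exactly one bounded $k$-linear map $\alpha_k:B^k\to\cX$ with
\[
d^kf(0_n)[\beta,\dots,\beta]=\cZ_k(\alpha_k)(\beta)
\qquad(n\ge1,\ \beta\in\fM_n(B)).
\]
Thus the Taylor series at $0_n$ is
$I_n\otimes f(0_1)+\sum_{k\ge1}\cZ_k(\alpha_k)/k!$.}

\bigskip
\noindent
{\bf {\em Proof.}} The left-hand side is
$F(\beta)=\frac{d^k}{dz^k}f(z\beta)\big|_{z=0}$. It is a continuous
homogeneous polynomial of degree $k$ on each $\fM_n(B)$, and it respects
direct sums and similarities. Therefore
\begin{equation}
\label{eq3}
F(A\otimes\beta)=A^k\otimes F(\beta)
\end{equation}
holds for diagonal $A\in\fM_{k+1}$, then for diagonalizable $A$, and by
continuity for all $A$.

Index $\fM_{k+1}$ by $0,\dots,k$. For $\beta_1,\dots,\beta_k\in\fM_n(B)$ let
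$L_n(\beta_1,\dots,\beta_k)$ be the $(0,k)$ block of
$F(\sum_re_{r-1,r}\otimes\beta_r)$. Taking $A=\sum_re_{r-1,r}$ in
\eqref{eq3} gives $F(\beta)=L_n(\beta,\dots,\beta)$. Conjugation by
$s_0\oplus\dots\oplus s_k$, where $s_r\in GL(n;\bC)$, gives
\[
L_n(s_0\beta_1s_1^{-1},\dots,s_{k-1}\beta_ks_k^{-1})
=s_0L_n(\beta_1,\dots,\beta_k)s_k^{-1}.
\]
With scalar $s_r$, this shows that the continuous polynomial $L_n$ is
homogeneous of degree one in each variable. So it is bounded and
$k$-linear. Put $\alpha_k=L_1$.

For invertible $A_1,\dots,A_k\in\fM_n$ take $s_r=A_{r+1}\cdots A_k$,
$s_k=I$ and $\beta_r=I\otimes b_r$. We get
\begin{align*}
L_n(A_1\otimes b_1,\dots,A_k\otimes b_k)
&=A_1\cdots A_k\,L_n(I\otimes b_1,\dots,I\otimes b_k)\\
&=A_1\cdots A_k\otimes\alpha_k(b_1,\dots,b_k).
\end{align*}
The second equality holds because $\sum_re_{r-1,r}\otimes I\otimes b_r$ is,
after a permutation, the direct sum of $n$ copies of
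$\sum_re_{r-1,r}\otimes b_r$. Invertible matrices span $\fM_n$, so the
formula holds for all $A_r$. Expanding $\beta$ in matrix units now gives
$F=\cZ_k(\alpha_k)$. Uniqueness follows from
\[
\cZ_k(\alpha)\Big(\sum_re_{r-1,r}\otimes b_r\Big)
=e_{0k}\otimes\alpha(b_1,\dots,b_k).
\]
\qed

\end{document}
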